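\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Carl}{Carl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{Frames of Cauchy kernels and nontangentially dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Batenev's theorem describing the sets
$\Lambda\subset\D$ whose normalized Cauchy kernels can be grouped into finite
blocks so as to form a generalized frame in $H^p$, $1<p<\infty$. The blocks come
from the Vitali covering theorem, and both frame inequalities follow from a
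single identity. The proof also shows that these sets are exactly those which
accumulate nontangentially at almost every point of the circle.
\end{abstract}

\maketitle

\section{Introduction}

A basis provides every vector with a unique series expansion. Some natural
families of functions, such as the Cauchy kernels
$k_\lambda(z)=(1-\bar\lambda z)^{-1}$ in the Hardy space $H^2$ of the unit disc
$\D$, contain no basis. For such families one gives up uniqueness.

\begin{definition}
A sequence $\{f_n\}$ in a Banach space $Y$ is a \textit{representing system} if
each vector of $Y$ is the sum of a norm convergent series $\sum_n c_nf_n$ with
scalar coefficients.
\end{definition}

E. Fricain, L.\,H. Khoi and P. Lef\`evre \cite{FKL18} asked whether Cauchy
kernels can form a representing system for $H^2$. The answer is positive, as
K.\,S. Speransky and P.\,A. Terekhin showed in \cite{ST18, ST19}. An elementary
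construction, valid in $H^p$, is due to A. Baranov and T. Batenev \cite{BB23}.
The approach of Speransky and Terekhin rests on the following notion, which
implies the representing property (see \cite{Ter10}).

\begin{definition}
Let $X$ be a Banach sequence space whose unit vectors are a Schauder basis. A
sequence $\{f_n\}\subset Y$ is a \textit{frame for $Y$ with respect to $X$} if
$$\|\{\Phi(f_n)\}\|_{X^*}\asymp\|\Phi\|_{Y^*},\qquad \Phi\in Y^*.$$
\end{definition}

For $\Lambda=\{\lambda_n\}_{n\ge1}\subset\D$ write
$\mathcal K_p(\Lambda)=\{k_\lambda/\|k_\lambda\|_p\}_{\lambda\in\Lambda}$. A
partition of $\Lambda$ into finite blocks $\Lambda_j$ determines the coefficient
space
$$X_p=\Big(\bigoplus_{j\ge1}\ell^p_{n_j}\Big)_{\ell^1},\qquad n_j=\card\Lambda_j.$$
In \cite{ST18, ST19} each block consists of equally spaced points on a circle.
This leads to the following question.

\begin{Question}
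Which sets $\Lambda$ have a partition that makes $\mathcal K_p(\Lambda)$ a frame
for $H^p$ with respect to $X_p$?
\end{Question}

Batenev answered it in \cite[Theorem 1.4]{Bat26}, and our aim is a simpler proof
of his theorem. To state it, let $|\cdot|$ denote length on the unit circle $\T$.
For an open arc $I\subset\T$ and $r\in(0,1)$ consider the truncated angle
$$Q(I,r)=\{z:\ r<|z|<1,\ z/|z|\in I\}.$$
If $|I|<1$, then $S(I)=Q(I,1-|I|)$ is the Carleson square over $I$. For
$E\subset\Lambda$ put
$$\mu_E=\sum_{\lambda\in E}(1-|\lambda|)\delta_\lambda,\qquad
\Carl(E)=\sup_{|I|<1}\frac{\mu_E(S(I))}{|I|}.$$
The \textit{shadow} $I_\lambda$ of a point $\lambda\in\D$ is the open arc of
length $2(1-|\lambda|)$ centered at $\lambda/|\lambda|$ (at $1$ if $\lambda=0$).

\begin{Theorem}\label{main}
For $p\in(1,\infty)$ and $\Lambda=\{\lambda_n\}_{n\ge1}\subset\D$ the following
are equivalent.

\textup{(a)} For some partition of $\Lambda$ into finite blocks,
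$\mathcal K_p(\Lambda)$ is a frame for $H^p$ with respect to $X_p$.

\textup{(b)} There are $C,c>0$ such that, for each open arc $I$ and each
$r\in(0,1)$, some set $E\subset\Lambda\cap Q(I,r)$ satisfies
$$\Carl(E)\le C,\qquad \sum_{\lambda\in E}(1-|\lambda|)\ge c|I|.$$

\textup{(c)} For each $r\in(0,1)$ the set
$U_r=\bigcup\{I_\lambda:\lambda\in\Lambda,\ |\lambda|>r\}$ has full measure
in~$\T$.

When these conditions hold, one partition serves for all $p\in(1,\infty)$, with
frame bounds that depend only on $p$.
\end{Theorem}

Batenev's theorem is the equivalence of (a) and (b). In Section 2 we prove
(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a), and the simplification comes
mainly from (c). In \cite{Bat26} the blocks are assembled, sector by sector, from
the sets supplied by (b). One must then estimate their Carleson constants, apply
the Carleson embedding theorem, prove the lower frame inequality in the disc
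algebra, and extend it by approximation. Condition (c) lets us choose blocks with
\textit{disjoint} shadows instead. The frame sum of a function $g$ over a block
is then the integral of a step function made of nontangential values of $g$, and
all four steps are replaced by the maximal theorem and dominated convergence.

Condition (c) is a form of a classical one: almost every point of $\T$ is a
nontangential limit of points of $\Lambda$ (see Corollary \ref{nt}). L. Brown,
A. Shields and K. Zeller \cite{BSZ60} proved that it holds exactly when
$\sup_\Lambda|f|=\|f\|_\infty$ for all $f\in H^\infty$. P.\,J. Thomas
\cite{Tho98} found an $H^p$ version in terms of the nontangential maximal function
restricted to $\Lambda$. From it B.\,H. Haak \cite[Theorem 3.4]{Haa26} recently
deduced that the same condition governs expansions in Cauchy kernels with
coefficients in a different space, of type $L^p(\ell^1)$, defined through
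shadows. We use none of these results. To our knowledge, the equivalence of (c)
with (a) and (b) is new.

Several ideas in the proof are borrowed. The implication (a)$\Rightarrow$(b)
follows the plan of \cite{Bat26}, but the test function with several parameters
used there is replaced by the powers of one function, a device taken from
\cite{BSZ60, Tho98}. Related lower bounds occur for reverse Carleson measures
\cite{HMNO14}. The reduction \eqref{frame} and the use of one-point blocks for
leftover points are as in \cite{Bat26}. Summing the Carleson condition over the
components of an open set is familiar from the usual proof of the embedding
theorem \cite[Chapter I, \S5]{Gar81}.

\section{Frames of Cauchy kernels in $H^p$ and coverings by shadows}

Let $1/p+1/q=1$ and let $m$ be normalized length on $\T$. The dual of $X_p$ is
the $\ell^\infty$-sum of the spaces $\ell^q_{n_j}$. The functionals on $H^p$ are
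$\Phi(f)=\int_\T f\bar g\,dm$ with $g\in H^q$, and they satisfy
$\|\Phi\|\asymp\|g\|_q$ and $|\Phi(k_\lambda)|=|g(\lambda)|$. Also,
$\|k_\lambda\|_s^s\asymp(1-|\lambda|)^{1-s}$ for $1<s<\infty$. Hence a partition
$\{\Lambda_j\}$ gives a frame precisely when, for some $A,B>0$,
\begin{equation}\label{frame}
A\|g\|_q^q\le\sup_j\sum_{\lambda\in\Lambda_j}(1-|\lambda|)|g(\lambda)|^q
\le B\|g\|_q^q,\qquad g\in H^q.
\end{equation}

We need three textbook facts; see \cite[Chapter 7]{WZ77} for the first two and
\cite[Theorem II.3.1]{Gar81} for the third.

1) \textit{Lebesgue's density theorem.} Almost every point of a measurable subset
of $\T$ is a density point of that subset.

2) \textit{Vitali's covering theorem.} If almost every point of $\T$ lies in
arbitrarily short arcs of a given family, then for each $\varepsilon>0$ finitely
many disjoint arcs of the family cover $\T$ up to a set of measure less than
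$\varepsilon$.

3) \textit{The theorems of Fatou and Hardy--Littlewood.} Let $g\in H^q$ and put
$$\Omega(\zeta)=\{z\in\D:|z-\zeta|<2(1-|z|)\},\qquad
g^*(\zeta)=\sup_{\Omega(\zeta)}|g|,\qquad \zeta\in\T.$$
Then $\|g^*\|_q\le C_q\|g\|_q$, and for almost every $\zeta$ we have
$g(z)\to g(\zeta)$ as $z\to\zeta$ within $\Omega(\zeta)$.

Two properties of shadows are immediate from the definition. For $\zeta\in\T$
and an open arc $J$ with $|J|<1$,
\begin{equation}\label{shadow}
\zeta\in I_\lambda\ \Longrightarrow\ \lambda\in\Omega(\zeta),\qquad\qquad
I_\lambda\subset J\ \Longrightarrow\ \lambda\in S(J).
\end{equation}

\subsection{Necessary conditions}
The set required in (b) will be a part of one block.

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}]
Assume \eqref{frame} and write $\mu_j=\mu_{\Lambda_j}$. Taking $g=1$ gives
$\mu_j(\D)\le B$. If an arc $I$ has center $\zeta$ and length $h<1$, then
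$g=k_{(1-h)\zeta}$ satisfies $|g|\ge1/(3h)$ on $S(I)$, so that
$$\mu_j(S(I))\le(3h)^qB\|g\|_q^q\le Ch$$
with $C=C(B,q)$. Thus $\Carl(\Lambda_j)\le C$ for all $j$.

Now let $Q=Q(I,r)$ with arbitrary $I$ and $r$, and let $J\subset I$ be a closed
arc of length $|I|/2$. Let $u\ge0$ be the Poisson extension of the continuous
function $\dist(\cdot,J)$ on $\T$, let $\tilde u$ be its harmonic conjugate, and
put $F=ze^{-u-i\tilde u}$. The function $|F|=|z|e^{-u}$ is continuous on
$\overline\D$, equals $1$ on $J$, and is less than $1$ elsewhere. Since the
closure of $\D\setminus Q$ misses $J$, we have $|F|\le\theta$ on $\D\setminus Q$
for some $\theta<1$. By \eqref{frame} with $g=F^n$,
$$\frac{A|I|}{4\pi}=A\,m(J)\le A\|F^n\|_q^q\le\sup_j\mu_j(Q)+B\theta^{nq}.$$
Letting $n\to\infty$, we see that $\mu_j(Q)\ge A|I|/(8\pi)$ for some $j$. So (b)
holds with $E=\Lambda_j\cap Q$.
\end{proof}

\subsection{Sufficient conditions}
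We show that the shadows cover almost all of the circle, and then select
disjoint ones.

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(c)}]
Fix $r$ and an open arc $I$ with $|I|<1$. Apply (b) to the middle half of $I$ and
the radius $\max(r,1-|I|/4)$. Each point of the resulting set $E$ has its shadow
inside the open set $I\cap U_r$, hence inside one of its components $J$. Summing
over these components and using \eqref{shadow}, we get
$$\frac c2\,|I|\le\mu_E(\D)\le\sum_J\mu_E(S(J))\le C\sum_J|J|=C\,|I\cap U_r|.$$
As $I$ is arbitrary, $\T\setminus U_r$ has no density points. Therefore it has
measure zero.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)}]
Let $E\subset\Lambda$ be a finite set whose points have disjoint shadows. For
$g\in H^q$ consider the step function
$g_E=\sum_{\lambda\in E}g(\lambda)\mathbf 1_{I_\lambda}$. By \eqref{shadow} we
have $|g_E|\le g^*$. Since $1-|\lambda|=\pi\,m(I_\lambda)$,
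\begin{equation}\label{step}
\sum_{\lambda\in E}(1-|\lambda|)|g(\lambda)|^q=\pi\int_\T|g_E|^q\,dm
\le\pi C_q^q\|g\|_q^q.
\end{equation}

By (c), almost every $\zeta\in\T$ lies in shadows $I_\lambda$,
$\lambda\in\Lambda$, with $|\lambda|$ arbitrarily close to $1$. Vitali's theorem
therefore lets us choose, one after another, finite sets
$$E_j\subset\{\lambda\in\Lambda:|\lambda|>1-1/j\}\setminus(E_1\cup\dots\cup E_{j-1})$$
such that the shadows of the points of $E_j$ are disjoint and cover $\T$ up to a
set of measure less than $2^{-j}$. Partition $\Lambda$ into the sets $E_j$ and
one-point blocks for the remaining points. Then \eqref{step} applies to every
block, which is the upper inequality in \eqref{frame}.

Since $\sum_j2^{-j}<\infty$, almost every $\zeta$ lies, for all large $j$, in the
shadow of a point $w_j\in E_j$. These points tend to $\zeta$ within
$\Omega(\zeta)$, so $g_{E_j}(\zeta)=g(w_j)\to g(\zeta)$ almost everywhere. By
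\eqref{step} and dominated convergence,
$$\lim_{j\to\infty}\sum_{\lambda\in E_j}(1-|\lambda|)|g(\lambda)|^q=\pi\|g\|_q^q.$$
Hence \eqref{frame} holds with $A=\pi$ and $B=\pi C_q^q$. The partition does not
depend on $p$, and Theorem \ref{main} is proved.
\end{proof}

The criterion can now be put in its classical form.

\begin{Corollary}\label{nt}
The conditions of Theorem \ref{main} hold if and only if almost every point of
$\T$ is a nontangential limit of points of $\Lambda$.
\end{Corollary}

\begin{proof}
By \eqref{shadow}, (c) implies this property. Conversely, fix $r$ and suppose
that points $\lambda\in\Lambda$ tend to $\zeta$ with
$|\zeta-\lambda|\le M(1-|\lambda|)$. Eventually the arc $I_\lambda$, of length
$2(1-|\lambda|)$, lies in $U_r$ and within distance $(M+2)(1-|\lambda|)$ of
$\zeta$. So $\zeta$ is not a density point of $\T\setminus U_r$. If this happens
for almost every $\zeta$, then $\T\setminus U_r$ has measure zero.
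\end{proof}

We end with an example from \cite[Proposition 3.6]{Bat26}, for which (c) can be
seen directly.

\begin{Example}
Let $\lambda_n=(1-1/n)e^{i\log n}$. The shadow of $\lambda_n$ is
$\{e^{it}:|t-\log n|<1/n\}$. Since $\log(n+1)-\log n<1/n$ and $\log n\to\infty$,
we have $U_r=\T$ for every $r$. Thus (a) holds for all $p\in(1,\infty)$.
\end{Example}

\end{document}
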